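\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[colorlinks,linktocpage]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand\SA{{\mathscr A}}
\newcommand\CL{{\mathcal L}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\cd{\operatorname{cd}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Det{\operatorname{det}}

\title[The graded character]{The graded character of the cohomology of the
complement of a reflection arrangement}
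\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose $G$ is a finite complex reflection group and $M$ is the complement of
its reflecting hyperplanes. We prove that for every $g\in G$, and more generally
for every $g$ of finite order that normalizes $G$, the centralizer $C_G(g)$ has
a linear character $\psi_g$ such that
\[
\sum_k \operatorname{tr}(g,H^k(M))\,t^k
=\sum_{c\in C_G(g)}\psi_g(c)\,(-t)^{\operatorname{codim}\operatorname{Fix}(c)}.
\]
A linear character has this property exactly when it is non-trivial on the
centralizer of $g$ in each non-trivial $g$-stable parabolic subgroup. For $g=1$
the formula is an identity of Orlik and Solomon. For Coxeter groups and $t=1$ it
is the formula of Felder and Veselov, and their special involutions are the
elements for which $\psi_g$ can be taken to be the determinant. This gives, in
graded form, the character formula for complex reflection groups asked for by
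Douglass, Pfeiffer, and R\"ohrle. The proof uses no machine computation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $G$ be a finite group generated by reflections of a finite dimensional
complex vector space $V$, let $\SA$ be its set of reflecting hyperplanes, and let
$M=M(\SA)$ be the complement of their union. An element $g\in\GL(V)$ of finite
order that normalizes $G$ permutes $\SA$, and so acts on the complex cohomology
of $M$. Its \emph{graded trace} is
\[
P(g,t)=\sum_{k\geq0}\tr\big(g,H^k(M)\big)\,t^k .
\]
These polynomials determine $H^*(M)$ as a graded $G$-module. They do the same
for every reflection pair in the sense of \cite{DPR}.

Douglass, Pfeiffer, and R\"ohrle \cite{DPR} describe the invariants
$H^*(M)^G$, whose Poincar\'e polynomial is the average of the $P(g,t)$ over $G$.
They ask \cite[\S1]{DPR} for a concise formula for the character itself, valid
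for all complex reflection groups and comparable to the formula of Felder and
Veselov \cite{FV} for Coxeter groups. They also ask what should take the place
of the special involutions in that formula. In this paper we give such a formula,
for each degree separately.

\subsection{}\label{ssec:main}
In more detail, let $C=C_G(g)$ be the centralizer of $g$ in $G$. Call a linear
character of $C$ \emph{nondegenerate} if its restriction to $C\cap Q$ is
non-trivial for every parabolic subgroup $Q\neq1$ of $G$ that is normalized by
$g$. When $g=1$, the determinant is an example.

The main result, Theorem~\ref{thm:main}, is that \emph{$C$ always has a
nondegenerate linear character $\psi_g$}, and that consequently
\begin{equation}\label{eq:main}
P(g,t)=\sum_{c\in C}\psi_g(c)\,(-t)^{\cd\Fix(c)} .
\end{equation}
Here $\Fix(c)$ is the space of fixed points of $c$ and $\cd$ denotes codimension
in $V$. Conversely, a linear character that satisfies \eqref{eq:main} is
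nondegenerate. The formula yields an expression for the graded multiplicity of
every irreducible representation of $G$ in $H^*(M)$ (Corollary~\ref{cor:mult}).

\subsection{Character formulas and prior work}
The case $g=1$, $\psi_g=\det$ of \eqref{eq:main} is due to Orlik and Solomon
\cite{OS2}, who also expressed $P(g,t)$ through the M\"obius function of the
lattice of $g$-stable flats \cite{OS1}. The polynomials were computed type by type
for Weyl groups by Lehrer \cite{L1,L2} and by Fleischmann and Janiszczak
\cite{FJ1,FJ2}; see also \cite{BDPR}.

The closest earlier result is that of Blair and Lehrer \cite{BL}. For every
complex reflection group they write $P(g,t)$ as a sum of the shape
\eqref{eq:main}, in which the coefficient is an explicit complex-valued function
on $C$. The idea of summing over the centralizer is theirs. What is new here is
that the coefficient can always be taken to be a homomorphism. This is what makes
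it possible to evaluate the sum using orthogonality of characters, or using the
invariant theory of $C$.

Lehrer and Solomon \cite{LS} conjectured that for a Coxeter group each $H^k(M)$
is a sum of characters induced from linear characters of centralizers; see
\cite{DPR0,BDPR}. This amounts to a formula of the shape \eqref{eq:main} whose
coefficients are multiplicative in $g$ for fixed $c$. Our theorem is the
transposed statement, with multiplicativity in $c$ for fixed $g$. It holds for all
complex reflection groups and cosets, and we make no claim about the conjecture.

\subsection{The Felder-Veselov formula}
Suppose $G$ is a Coxeter group. Felder and Veselov found that the trace of
$g\in G$ on $H^*(M)$ is $|C|$ when $g$ is a special involution, and is zero
otherwise. They checked this one type at a time, and they single out the
appearance of $|C|$ as surprising.

Formula \eqref{eq:main} explains it. In a real group
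$(-1)^{\cd\Fix(c)}=\det c$, so $P(g,1)$ is $|C|$ times the inner product of the
two linear characters $\psi_g$ and $\det$. Thus the special involutions are the
elements for which $\det$ is nondegenerate, and in general the character $\psi_g$
takes over their role. The resulting proof of the Felder-Veselov formula does not
use the classification (Corollary~\ref{cor:fv}).

\subsection{}
The proof of the main theorem is a study of the minimal non-trivial $g$-stable
parabolic subgroups, which we call atoms. By Springer's theory of regular
elements \cite{Sp}, an atom meets $C$ in a cyclic group that acts on each
eigenspace of $g$ by reflections or trivially. Characters of $C$ can be adjusted on one
orbit of atoms at a time, provided these atoms have an eigenline of their own. A
rationality argument shows that very few atoms in the exceptional groups do not.

Two limitations should be stated. First, the existence of $\psi_g$ is proved
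without the classification only for regular elements, for elements with at most
two eigenvalues, and in rank at most three. Second, although special involutions
count the invariants for some groups that are not real
(Proposition~\ref{pro:count}), we do not obtain a set of conjugacy classes that
does so for every $G$.

\subsection{}
Section~\ref{sec:pre} shows that \eqref{eq:main} is equivalent to nondegeneracy
and develops the properties of atoms. Section~\ref{sec:red} reduces the problem
to irreducible groups. The main theorem is stated in Section~\ref{sec:thm} and
proved in Section~\ref{sec:prf}. Section~\ref{sec:app} treats special
involutions.

\subsection{Conventions and notation}
Our references for reflection groups and arrangements are \cite{LT} and
\cite{OT}. Throughout, $G$, $g$, and $C$ are as above, and $V$ carries a positive
definite Hermitian form invariant under $G$ and $g$. The group of $r$th roots of
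unity is $\mu_r$, the $d$th cyclotomic polynomial is $\Phi_d$, and
$\omega=e^{2\pi i/3}$.

Let $L$ be the lattice of intersections of hyperplanes in $\SA$, and let $L^g$
be the set of $g$-stable elements of $L$. A \emph{parabolic subgroup} is the
pointwise stabilizer $G_X$ of some $X\in L$. By Steinberg's theorem \cite{St},
the pointwise stabilizer of any subset of $V$ is generated by reflections. Hence
$\Fix(G_X)=X$, and $\Fix(c)\in L$ for all $c\in G$. For a parabolic subgroup $Q$
put $U_Q=\Fix(Q)^\perp$. This is the span of the roots of $Q$, and its dimension
is the \emph{rank} of $Q$. A vector is \emph{regular for $Q$} if it lies on no
reflecting hyperplane of $Q$, or equivalently, if its stabilizer in $Q$ is trivial.

The $\zeta$-eigenspace of $g$ is $V_\zeta$, and $\Det_\zeta$ is the character
$c\mapsto\det(c|_{V_\zeta})$ of $C$. It is trivial if $V_\zeta=0$.

\section{Preliminaries}\label{sec:pre}

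\subsection{Brieskorn's Lemma and traces}\label{ssec:br}
For $X\in L$, let $\SA_X$ be the set of hyperplanes in $\SA$ that contain $X$,
and put $H_X=H^{\cd X}(M(\SA_X))$. By Brieskorn's Lemma \cite{Br},
\[
H^k(M)=\bigoplus_{\cd X=k}H_X,\qquad gH_X=H_{gX}.
\]
For $X\in L^g$ define $\tau(X)=(-1)^{\cd X}\tr(g,H_X)$. Then
\begin{equation}\label{eq:tau}
P(g,t)=\sum_{X\in L^g}\tau(X)(-t)^{\cd X}.
\end{equation}
If $X\neq V$, then $H^*(M(\SA_X))=\bigoplus_{Y\supseteq X}H_Y$ is an acyclic
complex under the derivation of degree $-1$ that sends each Orlik-Solomon
generator to $1$ \cite[Lem.~3.13]{OT}. For $X\in L^g$ this derivation commutes
with $g$. Therefore
\begin{equation}\label{eq:rec}
\tau(V)=1\qquad\text{and}\qquad
\sum_{Y\in L^g,\ Y\supseteq X}\tau(Y)=0\quad\text{for $V\neq X\in L^g$}.
\end{equation}
These equations determine $\tau$; it is the M\"obius function of $L^g$, as in
\cite{OS1}. The next proposition adapts the argument of \cite{OS2} for $g=1$.

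\begin{proposition}\label{pro:crit}
Suppose $\psi$ is a linear character of $C$. For $X\in L^g$, let $\nu(X)$ be the
sum of $\psi(c)$ over all $c\in C$ with $\Fix(c)=X$. The following are
equivalent.
\begin{enumerate}
\item The character $\psi$ is nondegenerate.
\item $\nu(X)=\tau(X)$ for all $X\in L^g$.
\item $P(g,t)=\sum_{c\in C}\psi(c)(-t)^{\cd\Fix(c)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $c\in C$, then $\Fix(c)\in L^g$. So for $X\in L^g$ we have
\[
n(X):=\sum_{Y\in L^g,\ Y\supseteq X}\nu(Y)=\sum_{c\in C\cap G_X}\psi(c).
\]
The last sum is $|C\cap G_X|$ if $\psi$ is trivial on $C\cap G_X$, and is zero
otherwise. Thus (1) says that $\nu$ satisfies \eqref{eq:rec}, and so (1) implies
(2). By \eqref{eq:tau}, (2) implies (3).

If (1) fails, let $k>0$ be the least codimension of a flat $X\neq V$ with
$n(X)\neq0$. Then $\nu=\tau$ in codimension less than $k$, and $\nu=\tau+n$ in
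codimension $k$. Since $n\geq0$, the coefficients of $t^k$ on the two sides of
(3) differ.
\end{proof}

\subsection{Atoms}
An \emph{atom} of $g$ is a minimal non-trivial $g$-stable parabolic subgroup of
$G$. For an atom $Q$ put $Z_Q=C\cap Q$. A linear character of $C$ is
nondegenerate if and only if it is non-trivial on every $Z_Q$.

By the \emph{eigenvalues} and \emph{eigenlines} of $Q$ we mean those of $g$ on
$U_Q$. Choose basic invariants $f_1,\dots,f_m$ of $Q$ on $U_Q$, of degrees
$d_1,\dots,d_m\geq2$, such that $f_j\circ g=\epsilon_jf_j$ for scalars
$\epsilon_j$ (see \cite[\S6]{Sp}). The proof of the second part of the next lemma
is Springer's argument for regular elements of a coset.

\begin{lemma}\label{lem:atom}
Suppose $Q$ is an atom.
\begin{enumerate}
\item The eigenvalues of $Q$ are distinct, and every eigenvector of $g$ in $U_Q$
is regular for $Q$.
\item For each eigenvalue $\zeta$ of $Q$ there is exactly one $j$ with
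$\zeta^{d_j}=\epsilon_j$. The action on the $\zeta$-eigenline is an isomorphism
$Z_Q\to\mu_{d_j}$. In particular, $Z_Q$ is a non-trivial cyclic group.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be a root of $Q$. The orthogonal complement of the span of the
vectors $g^k\alpha$ lies in $L^g$, and its pointwise stabilizer is a non-trivial
subgroup of $Q$. By minimality, the $g^k\alpha$ span $U_Q$. So every root of $Q$
is a cyclic vector for the unitary map $g|_{U_Q}$. It follows that the eigenvalues
are distinct and that no root is orthogonal to an eigenline. This proves (1).

Let $v\in U_Q$ be a $\zeta$-eigenvector. As $v$ is regular, the differentials
$(df_j)_v$ form a basis of $U_Q^*$. Differentiating $f_j\circ g=\epsilon_jf_j$ at
$v$ gives $(df_j)_v\circ g=\epsilon_j\zeta^{1-d_j}(df_j)_v$. So the eigenvalues of
$Q$ are the numbers $\epsilon_j\zeta^{1-d_j}$. Exactly one of them equals $\zeta$,
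which gives the index $j$.

For $k\neq j$, the equation $\zeta^{d_k}f_k(v)=\epsilon_kf_k(v)$ forces
$f_k(v)=0$. Hence $f_j(v)\neq0$. Because the invariants separate orbits, $\xi v$
lies in $Qv$ if and only if $\xi^{d_j}=1$. If $x\in Q$ and $xv=\xi v$, then
$x^{-1}g^{-1}xg$ lies in $Q$ and fixes $v$, so $x\in Z_Q$. Conversely, $Z_Q$
stabilizes the line $\BBC v$, and it acts faithfully on it because $v$ is regular.
\end{proof}

Write $\lambda_{Q,\zeta}$ for the faithful character of $Z_Q$ on the
$\zeta$-eigenline of $Q$, and put $\lambda_{Q,\zeta}=1$ if $\zeta$ is not an
eigenvalue of $Q$. Since $Z_Q$ fixes $U_Q^\perp$ pointwise,
\[
\Det_\zeta|_{Z_Q}=\lambda_{Q,\zeta}.
\]

\begin{lemma}\label{lem:facts}
Suppose $Q$ is an atom.
\begin{enumerate}
\item If $g$ acts on $U_Q$ as a scalar multiple of $h\in Q$, then every
eigenvalue of $h$ on $U_Q$ has the same order as $h$.
\item The element $g$ permutes the irreducible factors $Q_1,\dots,Q_k$ of $Q$
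cyclically, and $Q_1$ is an atom of $g^k$. The eigenvalues of $Q$ are the
$k$th roots of those of $Q_1$. Projection identifies $Z_Q$ with $C_{Q_1}(g^k)$ and
$\lambda_{Q,\zeta}$ with $\lambda_{Q_1,\zeta^k}$.
\item Suppose $Q$ has rank two, and let $e$ be the order of the quotient of its
two eigenvalues. Then $e$ divides the number of reflecting hyperplanes of $Q$.
If $|Z_Q|=2$, then $e=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A power of $h$ that fixes a regular vector is trivial.

(2) The product of the factors in a $g$-orbit is a $g$-stable parabolic subgroup.
So is the product of the $k$ conjugates $g^jQ'g^{-j}$ of a $g^k$-stable parabolic
subgroup $Q'$ of $Q_1$. This gives the first two claims. The elements of $Z_Q$ are
the products $\prod_{j=0}^{k-1}g^jxg^{-j}$ with $x\in C_{Q_1}(g^k)$. If
$0\neq v\in U_{Q_1}$ and $g^kv=\zeta^kv$, then $\sum_{j=0}^{k-1}\zeta^{-j}g^jv$ is
a $\zeta$-eigenvector of $g$. The product acts on it by the same scalar as $x$
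does on $v$.

(3) A power of $g$ that is not scalar on $U_Q$ stabilizes only the two
eigenlines, and these are not reflecting lines. So $g$ induces a free action of a
cyclic group of order $e$ on the reflecting lines in $U_Q$.

Suppose $|Z_Q|=2$. By Lemma~\ref{lem:atom}(2) we may assume $d_1=2$. If $d_2>2$,
then both eigenvalues satisfy $\zeta^2=\epsilon_1$. If $d_2=2$, then $Q$ has type
$A_1^2$ and has two reflecting lines. In both cases $e=2$.
\end{proof}

\subsection{Characters attached to sets of lines}\label{ssec:lines}
Suppose $\CL$ is a finite $C$-stable set of lines in $V_\zeta$. Choose a vector
spanning each line. The product of these vectors in the symmetric algebra of
$V_\zeta$ is a semi-invariant of $C$. Let $\chi_\CL$ be its character. (This is the
usual construction of semi-invariants of reflection groups; see \cite{Sta}.) For
every atom $Q$,
\begin{equation}\label{eq:lines}
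\chi_\CL|_{Z_Q}=\begin{cases}
\lambda_{Q,\zeta}&\text{if $U_Q\cap V_\zeta\in\CL$,}\\
1&\text{otherwise.}\end{cases}
\end{equation}
Indeed, if $U_Q\cap V_\zeta=0$, then $Z_Q$ acts trivially on $V_\zeta$. Otherwise
$Z_Q$ acts faithfully on the line $\ell=U_Q\cap V_\zeta$ and trivially on its
orthogonal complement in $V_\zeta$. Lines orthogonal to $\ell$ contribute
invariant factors. The lines that are neither equal nor orthogonal to $\ell$ fall
into free $Z_Q$-orbits, and each orbit contributes an invariant
$\prod_{x\in Z_Q}xv$. Only $\ell$ remains.

Call an atom $Q$ \emph{isolated} if it has an eigenline that is not an eigenline
of any other atom. If $G$ is itself an atom, then it is the only one, and so is
isolated. We say that $G$ and $g$ are \emph{defined over} a subfield $K$ of
$\BBC$ if they stabilize a common $K$-form $V_K$ of $V$.

\begin{lemma}\label{lem:iso}
\begin{enumerate}
\item If some linear character of $C$ is non-trivial on $Z_Q$ for every
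non-isolated atom $Q$, then $C$ has a nondegenerate linear character.
\item Suppose $G$ and $g$ are defined over $K$. If $Q$ is an atom and the
characteristic polynomial of $g$ on $U_Q$ is irreducible over $K$, then $Q$ is
isolated. In particular, atoms of rank one are isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $O$ be a $C$-orbit of isolated atoms. Choose an unshared eigenline of a
member of $O$, and let $\CL$ be its $C$-orbit. By \eqref{eq:lines}, $\chi_\CL$ is
faithful on $Z_Q$ for $Q\in O$, and is trivial on $Z_Q$ for all other atoms. The
given character is trivial on $Z_Q$ either for all $Q\in O$ or for none. Multiply
it by $\chi_\CL$ for each orbit of the first kind.

(2) Root lines are defined over $K$, and hence so is $U_{Q'}$ for every parabolic
subgroup $Q'$. Suppose an atom $Q'$ shares an eigenline with $Q$. Then
$U_Q\cap U_{Q'}$ is a non-zero $g$-stable subspace defined over $K$, so it equals
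$U_Q$. Thus $Q\subseteq Q'$, and $Q=Q'$ by minimality. For the last claim take
$K=\BBC$.
\end{proof}

\section{Reduction to irreducible reflection cosets}\label{sec:red}

\subsection{}\label{ssec:red}
The existence of a nondegenerate character is unaffected by multiplying $g$ by a
scalar of finite order, or by replacing $V$ with $\Fix(G)^\perp$.

The element $g$ permutes the irreducible factors of $G$, and every parabolic
subgroup of $G$ is a product of parabolic subgroups of the factors. So $C$ is a
direct product indexed by the $g$-orbits of factors, and each atom lies in the
product of the factors in one orbit. We may therefore assume that $g$ permutes
the factors $G_1,\dots,G_k$ cyclically.

Projection to $G_1$ is then an isomorphism from $C$ to $C_{G_1}(g^k)$. If
$Q\neq1$ is a $g$-stable parabolic subgroup, then $Q\cap G_1$ is a non-trivial
$g^k$-stable parabolic subgroup of $G_1$, and $C\cap Q$ is mapped onto
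$C_{Q\cap G_1}(g^k)$. Hence a nondegenerate character for $(G_1,g^k)$ pulls back
to one for $(G,g)$. So it is enough to treat irreducible groups.

\subsection{Irreducible reflection cosets}\label{ssec:cos}
We use the classification of reflection cosets by Brou\'e, Malle, and Michel
\cite{BMM}, which is also recalled in \cite[\S4]{DPR}. Suppose $G$ is irreducible
of rank at least three. Then, in suitable coordinates and after multiplying $g$
by a scalar, one of the following holds.
\begin{enumerate}
\item $g\in G$.
\item $G=G(r,p,n)$ with $r\geq2$, and $g\in G(r,1,n)$.
\item $G=F_4$, and $g$ is real and induces the graph automorphism.
\item $G=D_4$, and $g$ is an automorphism of the root system whose image in the
group of diagram automorphisms has order three. The degrees are $2,4,4,6$, and the
corresponding factors $\epsilon_j$ are $1,\omega,\omega^{-1},1$.
\item $G=G(3,3,3)$.
\end{enumerate}
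We apply this list both to $G$ and to the irreducible factors of atoms.

\section{The character formula}\label{sec:thm}

\begin{theorem}\label{thm:main}
Suppose $G\subseteq\GL(V)$ is a finite reflection group and $g\in\GL(V)$ is an
element of finite order that normalizes $G$. Then $C_G(g)$ has a nondegenerate
linear character. If $\psi_g$ is any such character, then
\[
\tr(g,H_X)=(-1)^{\cd X}\sum_{\substack{c\in C_G(g)\\ \Fix(c)=X}}\psi_g(c)
\]
for every $X\in L^g$, and
\[
P(g,t)=\sum_{c\in C_G(g)}\psi_g(c)\,(-t)^{\cd\Fix(c)} .
\]
\end{theorem}

By Proposition~\ref{pro:crit}, only the existence of $\psi_g$ remains to be
proved. One immediate consequence is that $|\tr(g,H^k(M))|$ is at most the number
of $c\in C$ with $\cd\Fix(c)=k$. In particular, $|P(g,1)|\leq|C|$.

To state the theorem in the form used by Felder and Veselov, define for $g\in G$
\[
m_g(t)=\frac1{|C_G(g)|}\sum_{c\in C_G(g)}\psi_g(c)(-t)^{\cd\Fix(c)}
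\qquad\text{and}\qquad
\Theta_g=\sum_\xi\overline{\xi(g)}\,\Ind_{\langle g\rangle}^G\xi,
\]
where $\xi$ runs over the linear characters of $\langle g\rangle$. If $g^2=1$,
then $\Theta_g=2\Ind_{\langle g\rangle}^G1-\rho$, where $\rho$ is the regular
character.

\begin{corollary}\label{cor:mult}
The graded character of $G$ on $H^*(M)$ is $\sum_gm_g(t)\Theta_g$, where $g$ runs
over representatives of the conjugacy classes of $G$. The graded multiplicity of
an irreducible character $\chi$ is $\sum_gm_g(t)\overline{\chi(g)}$.
\end{corollary}

\begin{proof}
The class function $\Theta_g$ takes the value $|C_G(g)|$ on the class of $g$ and
vanishes elsewhere.
\end{proof}

\subsection{Examples}\label{ssec:ex}
The following examples show that the existence of $\psi_g$ is not a formality.

Let $G=G(r,r,n)$ with $n\geq3$, and let $g\in G(r,1,n)$ be diagonal with distinct
entries. Then $C$ is the diagonal subgroup of $G$, and the atoms are the copies of
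$G(r,r,2)$ on pairs of coordinates. The character $\prod_jc_j^{a_j}$ is
nondegenerate exactly when the $a_j$ are distinct modulo $r$. Such exponents exist
only because the existence of $g$ forces $n\leq r$.

The characters $\Det_\zeta$ are not always enough. For $g=(12)(34)$ in the
symmetric group $S_6$, each of $(56)$, $(12)$, and $(13)(24)$ generates a group
$Z_Q$. The pair $(\Det_1,\Det_{-1})$ takes the values $(-1,1)$, $(1,-1)$, and
$(-1,-1)$ on them, so no product of powers of $\Det_1$ and $\Det_{-1}$ is
nondegenerate.

Finally, $g$ cannot be replaced by a pair of commuting elements. The normal Klein
four-group in $S_4$ is its own centralizer. It normalizes three parabolic
subgroups of type $A_1^2$, which meet it in its three subgroups of order two. No
linear character is non-trivial on all three.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:prf}

By Lemma~\ref{lem:iso}(1), it is always enough to find a character that is
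non-trivial on $Z_Q$ for the non-isolated atoms $Q$. We begin with the cases that
need no classification, and then treat the primitive and the imprimitive groups.

\subsection{Regular elements and elements with two eigenvalues}\label{ssec:easy}
Suppose $V_\zeta$ contains a vector that is regular for $G$. For every atom $Q$,
the projection of this vector to $U_Q$ is non-zero. So $\zeta$ is an eigenvalue of
every atom, and $\Det_\zeta$ is nondegenerate.

For instance, let $g$ be regular of order $12$ in $E_8$. Then $C$ acts on
$V_\zeta$ as $G_{10}$, with coexponents $1$ and $13$, and $V$ is the sum of the four
Galois conjugates of $V_\zeta$. Formula \eqref{eq:main}, together with the case
$g=1$ for $G_{10}$, gives $P(g,t)=(1-t^4)(1-13t^4)$. This agrees with the corrected
table entry for the class $E_8(a_3)$ in \cite[\S2]{BDPR}.

Suppose next that $g$ has at most two eigenvalues, and let $\zeta$ be one of
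them. By Lemma~\ref{lem:atom}(1), a non-isolated atom $Q$ has rank two and has
$\zeta$ as an eigenvalue. So $\Det_\zeta$ is faithful on $Z_Q$, and the theorem
holds for $g$.

\subsection{Groups of rank at most three}\label{ssec:rk3}
By \ref{ssec:easy} we may assume that $\dim V=3$ and that $g$ has distinct
eigenvalues $\zeta_1,\zeta_2,\zeta_3$. Number them so that $\zeta_2\neq-\zeta_1$.
A non-isolated atom has rank two, and there is at most one atom $Q_{jk}$ with
eigenvalues $\zeta_j$ and $\zeta_k$.

Both characters $\Det_{\zeta_1}^{\pm1}\Det_{\zeta_2}$ are faithful on $Z_{Q_{13}}$
and on $Z_{Q_{23}}$, when these atoms exist. If $Q_{12}$ exists, then
$|Z_{Q_{12}}|\geq3$ by Lemma~\ref{lem:facts}(3). Hence $\Det_{\zeta_1}^2$ is
non-trivial on $Z_{Q_{12}}$, and so is at least one of the two characters.

\subsection{Preparing for the primitive groups}\label{ssec:prep}
By Lemma~\ref{lem:facts}(2), a non-isolated atom is a proper parabolic subgroup
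of rank at least two whose irreducible factors all have the same type. For the
groups that remain, every such parabolic subgroup has one of the types in
Table~\ref{tab:par}. The entries are read off from the Coxeter diagram for real
groups, and from \cite[App.~C]{OT} for the others. The group $G$ is defined over
the field $K$ in the second column.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.2}
\caption{Candidates for non-isolated atoms}\label{tab:par}
\begin{tabular}{lll}
\toprule
$G$&$K$&Types\\
\midrule
$F_4$, $H_4$&$\mathbb R$&groups of rank two, $A_3$, $B_3$, $H_3$\\
$G_{29}$, $G_{31}$&$\BBQ(i)$&$A_1^2$, $A_2$, $B_2$, $G(4,2,2)$, $A_3$, $B_3$,
$G(4,4,3)$, $G(4,2,3)$\\
$G_{32}$&$\BBQ(\omega)$&$\mu_3^2$, $G_4$, $G_{25}$\\
$G_{33}$, $G_{34}$&$\BBQ(\omega)$&$A_1^2$, $A_1^3$, $A_2^2$, $A_m$ $(m\leq5)$,
$D_4$, $D_5$, $G(3,3,m)$ $(3\leq m\leq5)$, $G_{33}$\\
$D_4$, $E_6$, $E_7$, $E_8$&$\BBQ$&$A_1^2$, $A_1^3$, $A_1^4$, $A_2^2$, $A_3^2$,
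$A_m$, $D_m$, $E_6$, $E_7$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:types}
Suppose $Q$ is an atom, and put $U=U_Q$.
\begin{enumerate}
\item No irreducible factor of $Q$ has type $A_3$, $B_3$, or $H_3$.
\item Suppose $G$ and $g$ are defined over a field $K$ with $[K:\BBQ]\leq2$, the
atom $Q$ is not isolated, and $g|_U=zh$ with $z$ a scalar and $h\in Q$. Then the
characteristic polynomial of $h$ on $U$ is some $\Phi_d$ that is reducible over
$K$. In particular, $K\neq\BBQ$ and $Q$ has even rank.
\item Suppose $Q=G(r,p,m)$ with $r\geq2$ and $m\geq3$, and $g|_U$ is a scalar
multiple of $h\in G(r,1,m)$. Then $h$ has characteristic polynomial $t^m-\eta$,
where $\eta\in\mu_r$ is not an $l$th power in $\mu_r$ for any prime $l$ dividing
$m$.
\item If $Q=G(3,3,3)$, then the hypothesis of \textup{(3)} holds in suitable
coordinates.
\item If $Q=D_4$ and $g|_U$ is a scalar multiple of an automorphism $h$ as in
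\textup{\ref{ssec:cos}(4)}, then $h$ has characteristic polynomial $\Phi_{12}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:facts}(2) we may assume that $Q$ is irreducible. By
\ref{ssec:cos}, $g|_U$ is then a scalar multiple of some $h\in Q$. As $h$ is a real
$3\times3$ matrix, it has an eigenvalue $\pm1$. So $h^2=1$ by
Lemma~\ref{lem:facts}(1), and $h$ cannot have three distinct eigenvalues.

(2) Both $g|_U$ and $h$ are defined over $K$, so $z\in K$. By
Lemma~\ref{lem:iso}(2), the characteristic polynomial of $h$ is reducible over
$K$. By Lemmas~\ref{lem:atom}(1) and~\ref{lem:facts}(1) it divides $\Phi_d$, where
$d$ is the order of $h$. But $\Phi_d$ has at most two irreducible factors over $K$.

(3) Suppose the permutation underlying $h$ is not an $m$-cycle. Then it stabilizes
a set $I$ of coordinates with $2\leq|I|<m$. The copy of $G(r,p,|I|)$ on these
coordinates is a stable parabolic subgroup, contrary to minimality. So the
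permutation is an $m$-cycle and $h^m=\eta\in\mu_r$.

Suppose $\eta=\xi^l$, with $\xi\in\mu_r$ and $l$ a prime dividing $m$. Then
$x=\xi^{-1}h^{m/l}$ satisfies $x^l=1$ and consists of $m/l$ cycles of length $l$.
The product of the entries in each cycle is $1$, so $x\in G(r,r,m)\subseteq Q$.
Its fixed space in $U$ is an $h$-stable flat of dimension $m/l$. This again
contradicts minimality.

(4) The nine reflecting hyperplanes and the twelve one-dimensional flats of
$G(3,3,3)$ are the points and lines of an affine plane over $\mathbb F_3$ (the
dual Hesse configuration). The three coordinate axes form a class of parallel
lines, and the normalizer of $G(3,3,3)$ permutes the four parallel classes
transitively. Now $g$ induces an affine transformation without a fixed point. So
its linear part has eigenvalue $1$, and $g$ stabilizes a parallel class. After a
change of coordinates in the normalizer, $g|_U$ is a monomial matrix. Since it
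permutes the hyperplanes, it is a scalar multiple of an element of $G(3,1,3)$.

(5) By Lemma~\ref{lem:atom}(2), each eigenvalue $\zeta$ of $h$ satisfies exactly
one of the equations $\zeta^2=1$, $\zeta^4=\omega$, $\zeta^4=\omega^{-1}$,
$\zeta^6=1$. Every sixth root of unity satisfies two of them. So $\zeta$ has order
$12$, and the four distinct eigenvalues of $h$ are the roots of $\Phi_{12}$.
\end{proof}

\subsection{The groups $F_4$ and $H_4$}
By \ref{ssec:cos} we may assume that $g$ is real. By
Lemma~\ref{lem:types}(1), a non-isolated atom $Q$ has rank two. Its eigenvalues
are $1$ and $-1$, or a pair of non-real complex conjugates. In both cases
\[
\Det_1\cdot\prod_{\operatorname{Im}\zeta>0}\Det_\zeta
\]
restricts to a faithful character of $Z_Q$.

\subsection{The group $G_{32}$}
We may assume that $g\in G$. By \ref{ssec:cos} and Lemma~\ref{lem:types}(2), an
atom of type $G_{25}$ is isolated. So a non-isolated atom $Q$ has type $\mu_3^2$
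or $G_4$, and has two or four reflecting hyperplanes. By Lemma~\ref{lem:iso}(2)
its eigenvalues lie in $\mu_6$, and so by Lemma~\ref{lem:facts}(3) their quotient
is $-1$. Exactly one of them lies in $\mu_3$. Hence
$\prod_{\zeta\in\mu_3}\Det_\zeta$ is faithful on $Z_Q$.

\subsection{The groups $G_{29}$ and $G_{31}$}
Again we may assume that $g\in G$. Every element of $\mu_4$ is a cube, so by
\ref{ssec:cos} and Lemma~\ref{lem:types}(1),(3) there are no atoms of rank three.
A non-isolated atom $Q$ therefore has rank two, and its eigenvalues lie in $\mu_4$.
Let $e\in\{2,4\}$ be the order of their quotient. Define
\[
a(1)=0,\quad a(i)=1,\quad a(-1)=3,\quad a(-i)=2,
\qquad \delta=\prod_{\zeta\in\mu_4}\Det_\zeta^{a(\zeta)} .
\]
The groups $A_1^2$, $A_2$, $B_2$, and $G(4,2,2)$ have $2$, $3$, $4$, and $6$
reflecting hyperplanes. By Lemma~\ref{lem:facts}(3), $Q$ is not of type $A_2$, and
$Q$ has type $B_2$ if $e=4$.

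If $e=2$, let $x\in Q$ be the element that acts on $U_Q$ as $-1$. Then $x\in Z_Q$,
and $\delta(x)=-1$ because $a(\zeta)+a(-\zeta)$ is odd. If $e=4$, then $|Z_Q|\ne2$
by Lemma~\ref{lem:facts}(3). So $Z_Q$ is generated by a rotation $x$ with
eigenvalues $i$ and $-i$. Then $\delta(x)\neq1$, because the values of $a$ are
distinct modulo $4$.

\subsection{The groups $G_{33}$, $G_{34}$, $D_4$, $E_6$, $E_7$, and $E_8$}
\label{ssec:sl}
For $G_{33}$ and $G_{34}$ we may assume that $g\in G$, and we put
$K=\BBQ(\omega)$. For the four Weyl groups we may assume that $g$ is an
automorphism of the root system, and we put $K=\BBQ$. In each case $G$ and $g$ are
defined over $K$, and all reflections in $G$ are conjugate.

\begin{lemma}\label{lem:list}
In the situation of \textup{\ref{ssec:sl}}, every non-isolated atom $Q$ is of one
of the following kinds.
\begin{enumerate}
\item[(a)] Type $A_2$ or $A_2^2$.
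\item[(b)] Type $A_1^2$, with eigenvalues $\pm\zeta$ for some
$\zeta\in\mu_3\cap K$.
\item[(c)] Type $A_1^3$, with set of eigenvalues $\mu_3$ or $-\mu_3$.
\item[(d)] Type $A_1^4$, with set of eigenvalues $\mu_4$.
\item[(e)] Type $D_4$, with $g|_{U_Q}=zh$, where $z\in\mu_6$ and $h$ is as in
Lemma~\textup{\ref{lem:types}(5)}.
\end{enumerate}
\end{lemma}

\begin{proof}
We go through Table~\ref{tab:par}. By Lemma~\ref{lem:iso}(2), the characteristic
polynomial of $g$ on $U_Q$ is reducible over $K$. For type $A_1^k$ this polynomial
is $t^k-u$, with $u$ a root of unity in $K$. This gives (b), (c), and (d); recall
that $k=4$ occurs only for $K=\BBQ$. Type $A_3^2$ is excluded by
Lemma~\ref{lem:types}(1). It remains to consider irreducible $Q$ of rank at least
three.

Suppose $Q$ has type $A_m$, $E_6$, $E_7$, or $G_{33}$. By \ref{ssec:cos},
Lemma~\ref{lem:types}(2) applies. So $K=\BBQ(\omega)$ and $Q$ has even rank, which
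leaves only $A_4$. Then $\Phi_d$ has degree four and is reducible over $K$, so
$d=12$. But $S_5$ has no element of order $12$.

Suppose $Q$ has type $D_m$ or $G(3,3,m)$. By \ref{ssec:cos} and
Lemma~\ref{lem:types}(4), we have $g|_{U_Q}=zh$, where $z$ is a scalar and $h$ is as
in part (3) or part (5) of that lemma. In standard coordinates both $Q$ and $h$ are
defined over $K$. A $Q$-stable $K$-form of the irreducible module $U_Q$ is unique up
to a scalar. So $h$ stabilizes $U_Q\cap V_K$, and hence $z\in K$.

In the case of part (3), the characteristic polynomial of $h$ is $t^m+1$ with $m$
a power of $2$, or it is $t^3-\omega^{\pm1}$. These are irreducible over $K$, so
$Q$ would be isolated. The case of part (5) is (e).
\end{proof}

\subsection{}\label{ssec:sl2}
We now construct the required character in the situation of \ref{ssec:sl},
treating the primes $3$ and $2$ separately.

Choose an integer-valued function $a$ on the roots of unity such that
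$a(\omega\zeta)\equiv a(\zeta)+1\pmod 3$, and put
$\delta=\prod_\zeta\Det_\zeta^{a(\zeta)}$. Suppose $Q$ is an atom of type $A_2$. By
Lemmas~\ref{lem:atom}(2) and~\ref{lem:facts}(3), its eigenvalues are $\xi$ and
$\omega\xi$ for some $\xi$, and $|Z_Q|=3$. Let $x$ be the generator of $Z_Q$ that
acts on the $\omega\xi$-eigenline as $\omega$. It acts on the $\xi$-eigenline as
$\omega^{-1}$, so $\delta(x)=\omega$.

If $Q$ has type $A_2^2$, then by Lemma~\ref{lem:facts}(2) its eigenvalues are
$\pm\xi$ and $\pm\omega\xi$ for some $\xi$. A generator $x$ of $Z_Q$ acts as
$\omega^{-1}$ on the first two eigenlines and as $\omega$ on the last two, so
$\delta(x)=\omega^2$. Thus for every atom of kind (a), $\delta$ is non-trivial on an
element of order three in $Z_Q$.

Next we claim that an atom of kind (b) shares no eigenline with an atom of kind
(c) or (d). Since all reflections are conjugate, they have roots in $V_K$ of one
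common length, say $1$. Suppose an atom of type $A_1^k$ has such a root $\alpha$
and an eigenvalue $\zeta\in K$. Its $\zeta$-eigenline is spanned by
\[
\sum_{j=0}^{k-1}\zeta^{-j}g^j\alpha\in V_K,
\]
a vector of squared length $k$. A shared eigenline would therefore give $u\in K$
with $u\bar u=3/2$ or $u\bar u=2$. This is impossible: $2$ is inert in
$\BBQ(\omega)$, so $u\bar u$ has even $2$-adic valuation.

For $\zeta\in\mu_3$, let $\CL_\zeta$ be the set of $\zeta$-eigenlines of atoms of
kind (b). It is $C$-stable. Define $\beta=\beta_1\beta_2\beta_3$, where
\[
\beta_1=\prod_{\zeta\in\mu_3}\chi_{\CL_\zeta},\qquad
\beta_2=\Det_\omega\Det_{-\omega},\qquad
\beta_3=\prod_{\zeta^3=i}\Det_\zeta .
\]
For $Q$ of kind (b), (c), or (d), let $x\in Z_Q$ be the element that acts on $U_Q$
as $-1$. For $Q$ of kind (e), let $x=h^3$, which is an element of $Z_Q$ of order
four. The values on $x$ are as follows.
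\[
\begin{array}{c|cccc}
&\text{(b)}&\text{(c)}&\text{(d)}&\text{(e)}\\ \hline
\beta_1&-1&1&1&1\\
\beta_2&1&-1&1&1\\
\beta_3&1&1&-1&-1
\end{array}
\]
The first three columns follow from \eqref{eq:lines}, the lists of eigenvalues,
and the claim just proved. For the last column, note that every eigenvalue $\zeta$
of $Q$ satisfies $\zeta^3=\pm i$, so $\beta_1(x)=\beta_2(x)=1$. Exactly two
eigenvalues satisfy $\zeta^3=i$, and $x$ acts on both of their eigenlines as
$z^{-3}i=\pm i$. So $\beta_3(x)=-1$.

Thus for every atom of kind (b)--(e), $\beta$ is non-trivial on an element of
$2$-power order in $Z_Q$. In the character group of $C$, take the product of the
$2$-part of $\beta$ and the $3$-part of $\delta$. It is non-trivial on $Z_Q$ for
every non-isolated atom $Q$, as required.

\subsection{Imprimitive groups and symmetric groups}\label{ssec:imp}
By \ref{ssec:cos} and the cases already treated, it remains to consider
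$G=G(r,p,n)$ and $g\in G(r,1,n)$, acting on $V=\BBC^n$. We allow $r=1$, which gives
the symmetric groups. Here we write down a nondegenerate character directly.

The element $g$ decomposes into cycles. A cycle has \emph{type} $(k,\eta)$ if it
has length $k$ and its $k$th power is the scalar $\eta\in\mu_r$. After conjugating
in $G(r,1,n)$, we may assume that all cycles of type $(k,\eta)$ are given by the
same matrix $g_{k,\eta}$. If there are $m(k,\eta)$ of them, then
\[
C\subseteq C_{G(r,1,n)}(g)=\prod_{(k,\eta)}T_{k,\eta}\wr S_{m(k,\eta)},
\qquad T_{k,\eta}=\langle g_{k,\eta},\mu_r\rangle .
\]
The group $T_{k,\eta}$ is abelian of order $kr$, and $T_{k,\eta}/\mu_r$ is cyclic of
order $k$. Choose a character $\theta_{k,\eta}$ of $T_{k,\eta}$ as follows.
\begin{enumerate}
\item[(i)] If $k=1$ and $p=r$, choose the $r$ characters $\theta_{1,\eta}$ of
$\mu_r$ to be pairwise distinct.
\item[(ii)] If $T_{k,\eta}\setminus\mu_r$ contains an element of prime order, choose
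$\theta_{k,\eta}$ with kernel $\mu_r$.
\item[(iii)] In all other cases $T_{k,\eta}$ has at most one subgroup of each prime
order, so it is cyclic. Choose $\theta_{k,\eta}$ to be faithful.
\end{enumerate}
Let $\psi$ be the restriction to $C$ of the character whose value on
$(x_1,\dots,x_m;\pi)\in T_{k,\eta}\wr S_m$ is
$\sgn(\pi)\prod_j\theta_{k,\eta}(x_j)$.

\begin{lemma}
The character $\psi$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $V\neq X\in L^g$. There are disjoint sets of coordinates $J$, called blocks,
such that $X$ is the direct sum of lines $\BBC v_J$, where
$v_J=\sum_{j\in J}\xi_je_j$ with $\xi_j\in\mu_r$. Let $I$ be the set of coordinates
in no block. Then
\[
G_X=G(r,p,I)\times\prod_JS_J,
\]
where $G(r,p,I)$ is the subgroup of $G$ supported on $I$, and $S_J$ is the group of
permutations of the vectors $\xi_je_j$ with $j\in J$. The element $g$ stabilizes $I$
and permutes the lines $\BBC v_J$. We must find $x\in C\cap G_X$ with
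$\psi(x)\neq1$. Since $G_X\neq1$, one of the following two cases occurs.

\emph{Case 1: $G(r,p,I)\neq1$.} Suppose first that $I$ contains a cycle of $g$ of
type $(k,\eta)$ with $k>1$. In case (ii), take $x\in T_{k,\eta}\setminus\mu_r$ of
prime order, acting on this cycle. Each cycle of $x$ there has that prime as its
length, so the product of its entries is $1$. Hence $x\in G(r,p,I)$, and
$\psi(x)\neq1$. In case (iii), $T_{k,\eta}\cap G(r,p,k)$ has order at least
$kr/p>1$, and $\psi$ is faithful on it.

Now suppose that $g$ is diagonal on $I$. If $p<r$, then $G(r,p,I)$ contains a
diagonal reflection $x$, and $\psi(x)\neq1$ by (iii). If $p=r$, then $I$ contains
two coordinates. Let $\eta$ and $\eta'$ be the entries of $g$ there. If
$\eta=\eta'$, take $x$ to be the transposition of these coordinates. If
$\eta\neq\eta'$, take $x=\diag(\xi,\xi^{-1})$ on these coordinates, where
$\theta_{1,\eta}(\xi)\neq\theta_{1,\eta'}(\xi)$.

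\emph{Case 2: some block $J$ has at least two elements.} Let $s>0$ be minimal
with $g^sJ=J$. Then $g^sv_J=\xi v_J$ for some $\xi\in\mu_r$. So $g^s$ acts on the
coordinates in $J$ as $\xi w$, for some $w\in S_J$. For $y\in S_J$ commuting with
$w$, put
\[
\tilde y=\prod_{j=0}^{s-1}g^jyg^{-j}.
\]
The factors have disjoint supports, and $\tilde y\in C\cap G_X$.

If $w\neq1$, let $y$ be one of its cycles, of length $l>1$. Then $\tilde y$ is
supported on a single cycle of $g$, of some type $(k,\eta)$ with $k=sl$, and acts
there as $\xi^{-1}g_{k,\eta}^s$. It has order $l$, and its image in
$T_{k,\eta}/\mu_r$ also has order $l$. So we are in case (ii), and
$\psi(\tilde y)\neq1$.

If $w=1$, let $y$ be a transposition in $S_J$. By the minimality of $s$, the two
coordinates it moves lie in different cycles of $g$. The element $\tilde y$
interchanges these cycles, is the identity elsewhere, and has order two. Its
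components on the two cycles are therefore inverse to each other, and
$\psi(\tilde y)=-1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Application: Special involutions}\label{sec:app}

\subsection{}\label{ssec:spec}
For an arbitrary complex reflection group $G$, call $g$ \emph{special} if all of
its atoms have rank one. Then $\det$ is nondegenerate.

If $g$ is special, let $R$ be the group generated by the reflections in $C$. Then
$P(g,t)$ is the Poincar\'e polynomial of the hyperplane complement of $R$. To see
this, note that every $X\neq V$ in $L^g$ lies in a reflecting hyperplane of $R$.
So the M\"obius function of the lattice of $R$, extended by zero to $L^g$,
satisfies \eqref{eq:rec}.

Suppose $g^2=1$, and let $\alpha_+$ and $\alpha_-$ be the projections of a root
$\alpha$ to $V_1$ and $V_{-1}$. If both are non-zero, they span $U_Q$ for a
$g$-stable parabolic subgroup $Q$ of rank two. This subgroup is an atom exactly
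when neither $\alpha_+$ nor $\alpha_-$ is proportional to a root. Every atom of
rank greater than one arises in this way. So for involutions in Coxeter groups our
definition agrees with that of \cite{FV}. As there, we count the identity as an
involution.

Parts (2) and (3) of the next corollary, together with (1) for $g\in G$, are the
theorem of Felder and Veselov.

\begin{corollary}\label{cor:fv}
Suppose $G$ is a finite Coxeter group, $V$ is the complexification of its real
reflection representation, and $g$ is real.
\begin{enumerate}
\item The trace of $g$ on $H^*(M)$ is $|C|$ if $\det$ is nondegenerate, and is zero
otherwise.
\item For $g\in G$, the character $\det$ is nondegenerate if and only if $g$ is a
special involution. In that case $C$ is generated by reflections.
\item The character of $H^*(M)$ is
$\sum_\sigma\big(2\Ind_{\langle\sigma\rangle}^G1-\rho\big)$, where $\sigma$ runs
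over the conjugacy classes of special involutions.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $(-1)^{\cd\Fix(c)}=\det c$, Theorem~\ref{thm:main} gives
$P(g,1)=\sum_{c\in C}\psi_g(c)\det c$. This is $|C|$ if $\psi_g=\det|_C$, and is
zero otherwise. This proves (1).

Suppose $g\in G$ and $g^2\neq1$. The composite of $g$ with complex conjugation has
no fixed point in $M$, and its Lefschetz number is $P(g,1)$. So $P(g,1)=0$, as
observed in \cite{FV}, and $\det$ is not nondegenerate.

Suppose $g^2=1$ and $Q$ is an atom of rank two. Its eigenlines are real, and $Z_Q$
acts faithfully on each. So $Z_Q$ acts on $U_Q$ as $\{\pm1\}$, and $\det$ is trivial
on $Z_Q$. Hence $\det$ is nondegenerate exactly when $g$ is special. In that case
$|C|=P(g,1)=|R|$ by \ref{ssec:spec} and by (1) applied to the identity of $R$. So
$C=R$. This proves (2), and (3) follows from Corollary~\ref{cor:mult}.
\end{proof}

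For $g\in G$ this argument needs Theorem~\ref{thm:main} only when $g^2=1$. That
case was proved in \ref{ssec:easy} without the classification.

Felder and Veselov also showed that special involutions count the invariants of a
Coxeter group, degree by degree. Their count extends as follows.

\begin{proposition}\label{pro:count}
Suppose $G$ is irreducible and well-generated, and all its reflections have order
two. Then
\[
\sum_k\dim H^k(M)^G\,t^k=\sum_\sigma t^{\cd\Fix(\sigma)},
\]
where $\sigma$ runs over the conjugacy classes of special involutions in $G$.
\end{proposition}

\begin{proof}
For Coxeter groups see \cite{FV}. The other groups are $G(r,r,n)$ with
$r,n\geq3$, and $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$, and $G_{34}$. Each has a
single class of reflections. Let $n$ be the rank. By \cite[\S5]{DPR}, the left side
is $1+t+t^{n-1}+t^n$ if $-1\in G$, and is $1+t$ otherwise.

Let $s$ be a reflection. An $s$-stable parabolic subgroup either contains $s$ or is
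centralized by $s$. Hence $\pm1$ and $\pm s$ are special. It remains to show that
any other involution $\sigma\in G$ has an atom of rank two.

In $G(r,r,n)$, such a $\sigma$ has two cycles of length two, or two cycles of length
one with opposite signs. The first possibility gives an atom of type $A_1^2$, as
for $(12)(34)$ in $S_4$. The second gives an atom $G(r,r,2)$.

The groups $G_{24}$ and $G_{27}$ have rank three and contain $-1$, so they have no
other involutions. For $G_{29}$, $G_{33}$, and $G_{34}$ we may replace $\sigma$ by
$-\sigma$, and so assume that $Q=G_{\Fix(\sigma)}$ has rank between $2$ and $n/2$.
As $\sigma\in Q$ acts on $U_Q$ as $-1$, the tables in \cite[App.~C]{OT} show that
$Q$ has type $A_1^2$, $A_1^3$, or $B_2$. They also show that each of these types
that occurs forms a single conjugacy class. So $Q$ lies in a parabolic subgroup of
type $A_3$, $A_1A_3$, or $G(4,4,3)$, respectively. Then $\sigma$ acts on the factor
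$A_3$ as $(12)(34)$, or on $G(4,4,3)$ as $\diag(-1,-1,1)$. The preceding paragraph
gives an atom of rank two.
\end{proof}

The hypothesis that $G$ is well-generated cannot be dropped. In $G_{12}$ the
involutions $1$, $s$, and $-1$ are special, while the invariants have Poincar\'e
polynomial $1+t$ \cite[\S5]{DPR}.

\end{document}
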